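\documentclass[11pt]{amsart}

\usepackage{amssymb}

\swapnumbers
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\nsubsection}{\par\refstepcounter{equation}\medskip\noindent{\bf\theequation. }}
\numberwithin{equation}{section}

\DeclareFontFamily{U}{wncy}{}
\DeclareFontShape{U}{wncy}{m}{n}{<->wncyr10}{}
\DeclareSymbolFont{mcy}{U}{wncy}{m}{n}
\DeclareMathSymbol{\Sha}{\mathord}{mcy}{"58}

\newcommand{\bbC}{{\mathbb C}}
\newcommand{\bbF}{{\mathbb F}}
\newcommand{\bbQ}{{\mathbb Q}}
\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\vd}{\operatorname{vd}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
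\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\lra}{\longrightarrow}

\begin{document}

\title[Visibility dimension]{On the visibility dimension of
Tate--Shafarevich classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We deduce from the Bombieri--Lang conjecture, whose proof was recently
announced, that the visibility dimension of elements of Tate--Shafarevich
groups of elliptic curves over $\bbQ$ is unbounded, already within one
family of quadratic twists. Without that conjecture, we show that a
positive proportion of these twists have elements which are visible in no
abelian surface, and that the visibility dimension of Weil--Ch\^atelet
classes is unbounded.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A curve of genus one over a field $K$ is a torsor under its Jacobian $E$,
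and thus defines a class $\xi \in H^1(K, E)$. Over a number field, the
curves with points in every completion make up the Tate--Shafarevich group
$\Sha(E/K)$. Mazur proposed to study such a curve by realizing it as a
translate of $E$ inside a larger abelian variety $A$; see \cite{cm},
\cite{mazur}. When this is possible, $\xi$ is said to be {\em visible} in
$A$. Every class is visible somewhere. The least possible value of
$\dim(A)$ is called the {\em visibility dimension} of $\xi$, and we denote
it by $\vd(\xi)$.

If $\xi \in \Sha(E/K)$ has order $n$, then $\vd(\xi) \le n$; see \cite{cm}
and \cite{as}. This bound need not be attained: Mazur \cite{mazur} showed
that elements of order $3$ are visible in abelian surfaces. In the other
direction, Fisher \cite{fisher} found elements of orders $6$ and $7$ over
$\bbQ$ which are not visible in any abelian surface. As far as we know, no
lower bound beyond $\vd(\xi) \ge 3$ has been established, and it has
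remained open whether $\vd(\xi)$ is bounded independently of $E$ and $n$.
The difficulty is that one must rule out all abelian varieties of a given
dimension, and that a locally trivial class offers no local obstruction.

In this paper we show that there is no such bound, using the
Bombieri--Lang conjecture in its weak form, stated as (BL) in
Section~\ref{prel.bl}. A proof of the conjecture was announced in December
2026 \cite{openai}. We have not checked that proof, so we carry (BL) as an
explicit hypothesis wherever it is used. All other statements below are
unconditional.

In Section~\ref{sect.first} we attach an integer to each embedding
$E \hookrightarrow A$. It kills the classes visible in $A$ and is unchanged
by quadratic twisting. In Section~\ref{sect.local} we treat classes that
are not required to be locally trivial; for these a $2$-adic argument shows
that the visibility dimension is unbounded.

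Sections~\ref{sect.criterion} and~\ref{sect.towers} are geometric. Given a
family of abelian varieties, we consider the covers of the base obtained by
fixing one cohomology class modulo $\ell^k$. We compress the base to the
number of parameters on which this class really depends, and show that the
compressed covers are eventually of general type. In
Section~\ref{sect.uniform} we deduce an $\ell$-primary bound of
Frey--Mazur type on congruences between $E$ and abelian varieties of
bounded dimension.

This part of the argument has well-known models. Over a one-dimensional
base it goes back to Manin \cite{manin} and to Cadoret and Tamagawa
\cite{ct1}, \cite{ct2}, from whom we take the use of $\ell$-adic measure
and compactness. For full level structures over bases of any dimension, see
Abramovich and V\'arilly-Alvarado \cite{av} and Brunebarbe
\cite{brunebarbe}. We follow \cite{av} in combining Zuo's theorem, (BL) and
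Noetherian induction. Our covers, unlike those of full level, can be
unramified along some boundary divisors. We deal with these by counting the
conditions they impose on pluricanonical forms, in the spirit of Tai
\cite{tai}.

In Section~\ref{sect.twists} we combine the uniform bound with Smith's work
\cite{smith} on Selmer groups, and obtain the following theorem. Here $E^d$
is the quadratic twist of $E$ by a non-zero integer $d$.

\begin{thm} \label{thm.intro}
Let $E$ be an elliptic curve over $\bbQ$ with $E(\bbQ)[2] = 0$, and let
$g \ge 2$ be an integer. If $g \ge 3$, assume {\rm (BL)}. Then for a
positive proportion of the integers $d$, the group $\Sha(E^d/\bbQ)$
contains an element $\xi$ with
\[ \vd(\xi) > g \, . \]
In particular, {\rm (BL)} implies that the visibility dimension of
Tate--Shafarevich classes of elliptic curves over $\bbQ$ is unbounded.
\end{thm}

In fact, every element of sufficiently large $2$-power order has this
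property. For the corresponding statement about arbitrary abelian
varieties, number fields and primes, see Theorem~\ref{thm.order}.

\section{Notation and preliminaries}

All fields have characteristic zero, and number fields are regarded as
subfields of $\bbC$. We write $G_K$ for the absolute Galois group of $K$.
Varieties are irreducible. Homomorphisms of abelian varieties over $K$ are
defined over $K$, and an {\em embedding} is an injective homomorphism. The
letter $\ell$ denotes a prime, and $T_\ell A$ is the Tate module of $A$.

\nsubsection {\bf Visibility.}
Let $E$ be an abelian variety over $K$. A class $\xi \in H^1(K, E)$ is
{\em visible} for an embedding $i \colon E \hookrightarrow A$ if
$i_*(\xi) = 0$ in $H^1(K, A)$. The visible classes form a group isomorphic
to the cokernel of $A(K) \lra (A/E)(K)$. The number $\vd(\xi)$ is the
minimum of $\dim(A)$ over all embeddings for which $\xi$ is visible.

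\nsubsection {\bf Lattices.}
\label{prel.lattice}
A {\em $G_K$-lattice} is a free $\bbZ_\ell$-module $\Lambda$ of finite rank
with a continuous action of $G_K$. We denote the torsion subgroup of the
continuous cohomology group $H^1(K, \Lambda)$ by $\tau(K, \Lambda)$. The
long exact cohomology sequence gives
\begin{equation} \label{e.tau}
\tau(K, \Lambda) \simeq (\Lambda \otimes \bbQ_\ell/\bbZ_\ell)^{G_K} \big/
\, (\text{its maximal divisible subgroup}) \, .
\end{equation}
Thus $\tau(K, \Lambda)$ is finite and depends only on the image of $G_K$ in
$\GL(\Lambda)$.

\nsubsection {\bf Pluricanonical forms.}
\label{prel.forms}
Let $Y$ be a complex variety. A {\em divisor over $Y$} is a prime divisor
$w$ on some smooth birational model of $Y$, identified with the valuation
it defines on $\bbC(Y)$. For a non-zero rational $m$-canonical form
$\omega$ we set
\[ a(w, \omega) = 1 + \frac{\ord_w(\omega)}{m} \, . \]
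We shall use the following standard facts; cf. \cite[Section 2.3]{km}.

\smallskip
(i) If $a(w, \omega) \ge 1$ for every $w$, then $\omega$ is regular on every
smooth projective model of $Y$.

\smallskip
(ii) If $Y' \lra Y$ is dominant and generically finite, each divisor $w'$
over $Y'$ lies above a divisor $w$ over $Y$. If $e$ is the ramification
index, then $a(w', \omega) = e \, a(w, \omega)$.

\smallskip
(iii) Let $X$ be a smooth projective model, let $D \subset X$ be a simple
normal crossing divisor, and suppose $\Div(\omega) + mbD \ge 0$ with
$0 \le b < 1$. Then $a(w, \omega) > 0$ for every $w$, and
$a(w, \omega) \ge 1$ if the center of $w$ on $X$ is not contained in $D$.

\smallskip
\noindent
If $Y$ is smooth, a small loop around $w$ defines a conjugacy class
$\gamma_w$ in $\pi_1(Y)$. Its image under a representation of $\pi_1(Y)$ is
called the {\em local monodromy} at $w$.

\nsubsection {\bf The Bombieri--Lang conjecture.}
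\label{prel.bl}
The statement we need is the following.

\smallskip
(BL) {\em If $Y$ is a smooth projective variety of general type and of
positive dimension over a number field $K$, then $Y(K)$ is not Zariski
dense in $Y$.}

\smallskip
\noindent
For curves this is a theorem of Faltings \cite{faltings}.

\begin{lem} \label{lem.bl}
Let $P$ be a smooth scheme of finite type over a number field $K$. Suppose
that a component $P^0$ of $P_{\bbC}$ has a dominant rational map to a
complex variety $Y$ of general type and of dimension $n > 0$. If {\rm (BL)}
holds in dimension $n$, then $P(K) \cap P^0$ is not dense in $P^0$.
\end{lem}

\begin{proof}
We may take $Y$ smooth and projective. The component $P^0$ is defined over
$\overline{\bbQ}$. Spread out $Y$ and the map over a finitely generated
$\overline{\bbQ}$-algebra, and specialize at a general closed point. The
map stays dominant and the canonical class stays big. Hence we may assume
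that $P^0$, $Y$ and the map are defined over a finite extension $K'/K$. If
$P(K) \cap P^0$ were dense in $P^0$, then $Y(K')$ would be dense in $Y$.
\end{proof}

\nsubsection {\bf Selmer groups of twists.}
\label{prel.smith}
Let $E$ be an elliptic curve over $\bbQ$ with $E(\bbQ)[2] = 0$. Smith
\cite[Theorem 1.5]{smith} determined the distribution of the
$2^\infty$-Selmer groups of the curves $E^d$. We only need one consequence
of his formula: {\em for every $k \ge 1$, the integers $d$ for which this
Selmer group is isomorphic to $(\bbZ/2^k\bbZ)^2$ have positive density.}
For such $d$ the Selmer group is finite. Therefore $E^d$ has rank $0$, and
\begin{equation} \label{e.smith}
\Sha(E^d/\bbQ)[2^\infty] \simeq (\bbZ/2^k\bbZ)^2 \, .
\end{equation}

\section{First properties}
\label{sect.first}

\begin{defn}
The {\em splitting number} $m(i)$ of an embedding
$i \colon E \hookrightarrow A$ is the least positive integer $m$ such that
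$\varphi \circ i = m \cdot \id_E$ for some homomorphism
$\varphi \colon A \lra E$.
\end{defn}

Such an integer exists by Poincar\'e's reducibility theorem. It is the order
of $\id_E$ in the cokernel of the restriction map
$\Hom(A, E) \lra \End(E)$.

\begin{lem} \label{lem.first}
Let $i \colon E \hookrightarrow A$ be an embedding over $K$, and let
$B = A/E$.

\smallskip
(a) Every class visible for $i$ is killed by $m(i)$.

\smallskip
(b) Let $i^\chi \colon E^\chi \hookrightarrow A^\chi$ be the twist of $i$
by a character $\chi \colon G_K \lra \{ \pm 1 \}$. Then
$m(i^\chi) = m(i)$.

\smallskip
(c) If $K$ is a number field and $\ell^c$ kills
$\tau(K, \Hom(T_\ell B, T_\ell E))$, then $\ord_\ell m(i) \le c$.
\end{lem}

\begin{proof}
(a) If $i_*(\xi) = 0$, then $m(i) \, \xi = \varphi_* i_*(\xi) = 0$.

\smallskip
(b) Multiplication by $-1$ commutes with all homomorphisms. Hence twisting
identifies $\Hom(A, E) \lra \End(E)$ with
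$\Hom(A^\chi, E^\chi) \lra \End(E^\chi)$.

\smallskip
(c) The extension
\[ 0 \lra T_\ell E \lra T_\ell A \lra T_\ell B \lra 0 \]
has a class in $H^1(K, \Hom(T_\ell B, T_\ell E))$. An integer $n$ kills
this class if and only if multiplication by $n$ on $T_\ell E$ extends to a
$G_K$-equivariant map $T_\ell A \lra T_\ell E$. Thus the class is killed by
$m(i)$. Being torsion, it is killed by $\ell^c$, and so
$\ell^c \cdot \id_E$ extends to $T_\ell A$. By Faltings' theorem
\cite{faltings}, the extension lies in $\Hom(A, E) \otimes \bbZ_\ell$.
Consequently, $\ell^c$ kills $\id_E$ in the cokernel of
$\Hom(A, E) \otimes \bbZ_\ell \lra \End(E) \otimes \bbZ_\ell$.
\end{proof}

\section{A local obstruction}
\label{sect.local}

The results of this section are not used in the proof of
Theorem~\ref{thm.intro}.

\begin{prop} \label{prop.local}
Given $g$, the following holds for all sufficiently large primes $p$. If
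$E \hookrightarrow A$ is an embedding over $\bbQ_2$ with $\dim(A) \le g$,
then no class of order $p$ in $H^1(\bbQ_2, E)$ is visible in $A$.
\end{prop}

\begin{proof}
Let $B = A/E$ and $F = \bbQ_2(A[3])$, and let $q$ be the order of the
residue field of $F$. Both $[F : \bbQ_2]$ and $q$ are bounded in terms of
$g$. By Raynaud's criterion, $A$ has semistable reduction over $F$. The
toric part is split, since an integral matrix of finite order which is
trivial modulo $3$ is the identity. The same then holds for the isogeny
factors $E$ and $B$.

Let $P(x)$ be the Frobenius polynomial of the abelian part of the reduction
of $A$. Then $0 < P(1) \le (1 + \sqrt{q})^{2g}$, and $P(q)/P(1)$ is a power
of $q$. We may assume that $p$ does not divide $[F : \bbQ_2] \, q(q-1)P(1)$.
Restriction to $F$ is then injective on classes of order $p$. The group
$B(F)$ is the direct sum of $B(F)[p^\infty]$ and a $p$-divisible group, so
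it suffices to show that
\begin{equation} \label{e.onto}
A(F)[p^\infty] \lra B(F)[p^\infty]
\end{equation}
is surjective.

Let $T$ be the $p$-adic Tate module of $E$, $A$ or $B$, and let
$\phi \in G_F$ be a lift of Frobenius. By \cite[Expos\'e IX]{sga7}, $T$ has
a filtration $T_t \subset T_f \subset T$ with the following properties. The
element $\phi$ acts as $q$ on $T_t$ and as $1$ on $T/T_f$, and $P(\phi)$
kills $T_f/T_t$. Inertia acts through the operators $1 + cN$ with
$c \in \bbZ_p$, where $N \colon T/T_f \lra T_t$ is injective with finite
cokernel.

The polynomials $x - 1$, $P(x)$ and $x - q$ are pairwise coprime modulo
$p$. Hence $T = T^{(1)} \oplus T' \oplus T^{(q)}$ under $\phi$, with
$T^{(q)} = T_t$ and $T^{(1)} \simeq T/T_f$. Each summand is exact along
$0 \to E \to A \to B \to 0$. The $G_F$-invariants of
$T \otimes \bbQ_p/\bbZ_p$ form the kernel of the surjective map
\[ N \colon T^{(1)} \otimes \bbQ_p/\bbZ_p \lra
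T^{(q)} \otimes \bbQ_p/\bbZ_p \, . \]
The snake lemma now shows that \eqref{e.onto} is surjective.
\end{proof}

\begin{cor} \label{cor.wc}
For every $g$ there are an elliptic curve $E$ over $\bbQ$ and a class
$\xi \in H^1(\bbQ, E)$ with $\vd(\xi) > g$.
\end{cor}

\begin{proof}
Choose $p$ as in Proposition~\ref{prop.local}, and let $E$ be the curve
$y^2 + xy = x^3 + 2^p$. It has split multiplicative reduction at $2$, with
component group $\bbZ/p\bbZ$. By Tate duality, $H^1(\bbQ_2, E)$ has an
element of order $p$, and this element comes from $H^1(\bbQ_2, E[p])$. Any
global class restricting to it has visibility dimension $> g$. Thus it is
enough to show that $H^1(\bbQ, E[p]) \lra H^1(\bbQ_2, E[p])$ is surjective.

By Poitou--Tate duality \cite[Section 9.2]{nsw}, this holds provided that a
class in $H^1(\bbQ, E[p])$ which vanishes at all places other than $2$ is
zero. By Chebotarev's theorem, such a class is inflated from
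$\Gal(\bbQ(E[p])/\bbQ)$ and vanishes on all its cyclic subgroups. Since the
Sylow $p$-subgroups of $\GL_2(\bbF_p)$ are cyclic, the class is zero.
\end{proof}

\section{A criterion for general type}
\label{sect.criterion}

In this section and the next we work over $\bbC$.

\begin{defn}
A sequence $O_1, O_2, \dots$ of finite transitive sets for a group $\Gamma$
is {\em asymptotically free} if, for each $\gamma \ne 1$ in $\Gamma$, the
proportion of points of $O_k$ fixed by $\gamma$ tends to $0$ as
$k \to \infty$.
\end{defn}

\begin{prop} \label{prop.criterion}
Let $Y$ be a smooth variety of dimension $n > 0$, and let
$\pi_1(Y) \lra \Gamma$ be a surjection. Denote the order of the local
monodromy at $w$ by $n_w \le \infty$. Suppose $W$ is a finite-dimensional
space of rational $m$-canonical forms on $Y$ such that

\smallskip
(a) the rational map defined by $W$ is generically finite onto its image,
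and

\smallskip
(b) $a(w, \omega) > 0$ and $a(w, \omega) \ge 1/n_w$, for every divisor $w$
over $Y$ and every $0 \ne \omega \in W$.

\smallskip
\noindent
Let $Y_k \lra Y$ be the \'etale covers associated to an asymptotically free
sequence of $\Gamma$-sets $O_k$. Then $Y_k$ is of general type for all
large $k$.
\end{prop}

\begin{proof}
Set $a(w) = \min \, a(w, \omega)$, the minimum being taken over
$0 \ne \omega \in W$. Choose a smooth projective model $X$ of $Y$ on which
$W$ generates an invertible sheaf $M$. Then $M$ is globally generated, and
$(M^n) > 0$ by (a). Let $\Delta = \sum (1 - a(D)) D$, where $D$ runs over
the prime divisors of $X$. Locally $m \Delta = - \Div(\omega)$, where
$\omega \in W$ generates $M$. Hence $a(w)$ is the log discrepancy of
$(X, \Delta)$ at $w$, and by (b) this pair is klt, with $\Delta$ not
necessarily effective. It follows from \cite[Proposition 2.36]{km} that
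$a(w) < 1$ for only finitely many $w$.

After blowing up $X$, we may assume that these finitely many $w$ are prime
divisors $D_1, \dots, D_r$ of $X$. We may also assume that they are
components of a simple normal crossing divisor whose complement is an open
subset of $Y$. The model $X$ is now fixed, independently of $k$.

Let $\pi \colon X_k \lra X$ be the normalization of $X$ in $\bbC(Y_k)$. It
has degree $\delta_k = |O_k|$. Over a small polydisc in $X$, each connected
component of $X_k$ is dominated by a cover of the form
$(z_1, \dots, z_n) \mapsto (z_1^N, \dots, z_n^N)$. The preimage of a
coordinate hyperplane in such a component is therefore irreducible.
Consequently, for each $i$ the irreducible components of $\pi^{-1}(D_i)$
are pairwise disjoint.

For such a component $R$, let $e_R$ be its ramification index and $f_R$ its
degree over $D_i$. Call $R$ {\em bad} if $e_R < 1/a(D_i)$. The component
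$R$ accounts for $f_R$ cycles of length $e_R$ of the local monodromy
$\gamma_i \in \Gamma$ at $D_i$, acting on $O_k$. By (b), $\gamma_i^e \ne 1$
whenever $1 \le e < 1/a(D_i)$. There are only finitely many such pairs
$(i, e)$, so asymptotic freeness gives
\begin{equation} \label{e.bad}
\frac{1}{\delta_k} \sum_{R \text{ bad}} f_R \lra 0
\quad \text{as $k \to \infty$.}
\end{equation}

We claim that for every large $k$ there are an integer $t > 0$ and a
non-zero section of $\pi^* M^t$ which vanishes to order $\ge 2tm$ along
every bad $R$.

To prove the claim, fix a very ample sheaf $H$ on $X$ such that
$H \otimes M^{-1}$ and all $H(D_i)$ are globally generated. Fix also an
integer $c$ with $c \ge 2m + 1/a(D_i)$ for all $i$. Let $R$ be a bad divisor
above $D = D_i$, and write $e = e_R$. Filter $H^0(X_k, \pi^* M^t)$ by the
order of vanishing along $R$, and consider a non-zero graded piece, of order
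$j < 2tm$. Choose a section $\sigma_0$ of order exactly $j$, and let $z$ be
the canonical section of $\mathcal{O}_X(D)$. Near $R$ the divisor of
$\pi^* z$ is $eR$. Since $X_k$ is normal, the formula
\[ \sigma \longmapsto
\left. \frac{\sigma \, \sigma_0^{e-1}}{(\pi^* z)^j} \right|_R \]
embeds the graded piece in $H^0(R, \pi^*(M^{et}(-jD)))$. By the choice of
$H$ and $c$, the sheaf $H^{ct} \otimes M^{-et}(jD)$ is globally generated.
Hence the dimension of the graded piece is at most
\[ h^0(R, \pi^* H^{ct}) =
f_R \, (H^{n-1} \cdot D) \, \frac{(ct)^{n-1}}{(n-1)!} + o(t^{n-1}) \, . \]
Summing over $j$ and $R$, we find that the required vanishing imposes at
most
\[ c_1 \Bigl( \sum_{R \text{ bad}} f_R \Bigr) t^n + o(t^n) \]
linear conditions. Here $c_1$ is independent of $k$, and the error term
refers to $t \to \infty$ with $k$ fixed. On the other hand,
\[ h^0(X_k, \pi^* M^t) = \delta_k \, (M^n) \, \frac{t^n}{n!} + o(t^n) \, . \]
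By \eqref{e.bad}, the second leading coefficient exceeds the first when $k$
is large. Taking $t$ large proves the claim.

Let $\sigma$ be a section as in the claim. For $0 \ne \omega \in W$, the
section $\sigma \cdot \pi^* \omega^t$ of $\pi^* M^{2t}$ is a rational
$2tm$-canonical form $\eta$ on $Y_k$. Let $w'$ be a divisor over $Y_k$,
lying above $w$ with ramification index $e$. By
Section~\ref{prel.forms}(ii),
\[ a(w', \eta) \ge e \, a(w) + \frac{\ord_{w'}(\sigma)}{2tm} \, , \]
where $\ord_{w'}(\sigma) \ge 0$ is the order of $\sigma$ as a section of
$\pi^* M^t$. If $w'$ is not a bad divisor, the first term is at least $1$.
If $w'$ is bad, the second term is at least $1$. Hence $\eta$ is regular on
a smooth projective model of $Y_k$. The ratios of these forms are the
$t$-th powers of the ratios of elements of $W$. By (a) they define a
generically finite map, so $Y_k$ is of general type.
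\end{proof}

\section{Towers of level covers}
\label{sect.towers}

Let $\cB \lra S$ be a polarized abelian scheme of relative dimension $h$
over a smooth complex variety. Fix a base point $s$, and let $\Gamma$ be
the image of $\pi_1(S)$ in $\GL(V)$, where $V = H^1(\cB_s, \bbZ)$. Given
$v \in V \otimes \bbZ_\ell$, we write $O_k$ for the $\Gamma$-orbit of $v$
in $V/\ell^k V$, and $S_k \lra S$ for the corresponding connected \'etale
cover.

\begin{thm} \label{thm.tower}
Suppose the orbit $\Gamma v$ is infinite. Then for all large $k$ there is a
dominant rational map from $S_k$ to a variety $Y_k$ of general type, with
$0 < \dim(Y_k) \le h(h+1)/2$.
\end{thm}

The proof consists in arranging the hypotheses of
Proposition~\ref{prop.criterion}.

\begin{lem} \label{lem.free}
In proving Theorem~\ref{thm.tower}, we may assume that the sequence of
$\Gamma$-sets $O_k$ is asymptotically free.
\end{lem}

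\begin{proof}
Let $H$ be the closure of $\Gamma$ in $\GL(V \otimes \bbZ_\ell)$; it is a
compact $\ell$-adic Lie group. Let $G$ be its Zariski closure over
$\bbQ_\ell$, with identity component $G^0$. The stabilizers in $H$ of $v$
modulo $\ell^k$ are compact and decrease to the stabilizer $H_v$ of $v$.
Hence one of them, say the one for $k = k_0$, lies in the open subgroup
$(H \cap G^0) H_v$. Replacing $S$ by $S_{k_0}$ changes neither $G^0$ nor
the covers $S_k$ with $k \ge k_0$, and the orbit of $v$ stays infinite. We
may thus assume that
\begin{equation} \label{e.orbit}
H v \subset G^0(\bbQ_\ell) \, v \, .
\end{equation}

Let $N$ be the normal subgroup of $\Gamma$ that fixes $\Gamma v$ pointwise.
Then $v \in V^N \otimes \bbZ_\ell$. The $\Gamma$-module $V \otimes \bbQ$ is
semisimple, and its isotypic components are subvariations of Hodge
structure; see \cite[4.2.6 and 4.2.8]{deligne}. Since $V^N \otimes \bbQ$ is
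a sum of isotypic components, $V^N$ is the first cohomology of a polarized
abelian scheme of relative dimension $\le h$; see \cite[4.4.3]{deligne}. We
replace $V$ by $V^N$. This preserves \eqref{e.orbit} and the covers $S_k$,
and now $\Gamma$ acts faithfully on $\Gamma v$.

Let $\gamma \in \Gamma$, and let $\mu$ be the Haar probability measure on
$H$. The proportion of points of $O_k$ fixed by $\gamma$ is
\[ \mu \{ x \in H \; | \; \gamma x v \equiv x v \bmod \ell^k \} \, . \]
It tends to $\mu(Z)$, where $Z = \{ x \in H \; | \; \gamma x v = x v \}$.
Suppose $\mu(Z) > 0$. The zero set of a non-zero convergent power series
has measure zero, so $Z$ has an interior point. It therefore contains a
coset $x_0 H_0$ of an open subgroup. The Zariski closure of $H_0$ contains
$G^0$, so $\gamma$ fixes every point of $x_0 G^0(\bbQ_\ell) v$. By
\eqref{e.orbit} and the normality of $G^0$, this set equals
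$G^0(\bbQ_\ell) v$ and contains $\Gamma v$. Hence $\gamma = 1$.
\end{proof}

\nsubsection {\bf Compressing the base.}
\label{sect.compress}
Consider the map from $S$ to the coarse moduli space of polarized abelian
varieties. Let $Y$ be a variety whose function field is the algebraic
closure in $\bbC(S)$ of the function field of the image. Then
$\dim(Y) \le h(h+1)/2$. After shrinking $S$ and $Y$, which does not change
$\Gamma$, we obtain a smooth surjection $S \lra Y$ of smooth varieties which
is a topological fiber bundle with connected fiber $F$; see
\cite[Corollaire 5.1]{verdier}.

The moduli map is constant on $F$. Hence the image $C$ of $\pi_1(F)$ in
$\Gamma$ is finite. The homotopy sequence shows that $C$ is normal and
gives a surjection
\[ \rho \colon \pi_1(Y) \lra \Gamma/C \, . \]
Since $\Gamma$ is infinite, $\dim(Y) > 0$.

\begin{lem} \label{lem.forms}
There is a space $W$ of rational pluricanonical forms on $Y$ which satisfies
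conditions (a) and (b) of Proposition~\ref{prop.criterion} with respect to
$\rho$.
\end{lem}

\begin{proof}
Let $\Gamma'$ be the kernel of $\Gamma \lra \GL(V/3V)$. It is torsion-free,
so it embeds in $\Gamma/C$ as a normal subgroup of finite index. Let
$S' \lra S$ and $Y' \lra Y$ be the covers defined by $\Gamma'$, and let
$\Phi$ be the Galois group of $Y'/Y$. Every element of $\pi_1(Y')$ lifts to
an element of $\pi_1(S)$ with image in $\Gamma' C$, and the lift can be
moved into $\pi_1(S')$ by an element of $\pi_1(F)$. Thus
$\pi_1(S') \lra \pi_1(Y')$ is onto, and the fibers of $S' \lra Y'$ are
connected. The map from $S'$ to the fine moduli space of level $3$ is
constant on these fibers, so it descends to $Y'$. We obtain a polarized
abelian scheme on $Y'$ whose moduli map is generically finite and whose
monodromy representation is the restriction of $\rho$.

Let $X'$ be a smooth projective compactification of $Y'$ with simple normal
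crossing boundary. The local monodromies along the boundary are
quasi-unipotent and trivial modulo $3$, hence unipotent. Let
$D = \sum D_j$ be the union of the boundary components with non-trivial
local monodromy, and write this monodromy as $\exp(N_j)$. The variation of
Hodge structure extends across the other components, to $X' \setminus D$.

We now use Zuo's theorem \cite{zuo}; see also \cite[Theorem 1.1]{bc}. It
says that if the complement of a simple normal crossing divisor $D$ in a
smooth projective variety $X'$ carries a polarized variation of Hodge
structure with generically immersive period map, then $K_{X'} + D$ is big.
Hence $K_{X'} + bD$ is big for some rational $b$ with $0 \le b < 1$, and
for suitable $m_0$ the space
\[ W' = H^0(X', m_0(K_{X'} + bD)) \]
defines a birational map.

Let $w'$ be a divisor over $Y'$, and let $0 \ne \omega \in W'$. By
Section~\ref{prel.forms}(iii), we have $a(w', \omega) > 0$, and
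$a(w', \omega) \ge 1$ unless the center of $w'$ lies in $D$. In the latter
case the local monodromy at $w'$ is $\exp(\sum c_j N_j)$, where the sum is
over the components $D_j$ containing the center and the $c_j$ are positive
integers. The symmetric forms $\langle x, N_j y \rangle$, defined using the
polarization, are non-zero and semidefinite of the same sign; cf.
\cite[Expos\'e IX, 10.4]{sga7}. Thus $\sum c_j N_j \ne 0$, and the local
monodromy at $w'$ has infinite order. We conclude that
\begin{equation} \label{e.finite}
\text{$a(w', \omega) \ge 1$ if the local monodromy at $w'$ has finite order.}
\end{equation}

For $0 \ne \omega \in W'$, the form
$\widetilde{\omega} = \prod_{\varphi \in \Phi} \varphi^* \omega$ is
$\Phi$-invariant, so it descends to $Y$. Let $W$ be the span of these
forms. It is finite-dimensional, since it lies in the image of
$\bigotimes_{\varphi} \varphi^* W'$. If $w'$ lies above $w$ with
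ramification index $e$, then
\[ e \, a(w, \widetilde{\omega}) = a(w', \widetilde{\omega}) =
\frac{1}{|\Phi|} \sum_{\varphi \in \Phi} a(\varphi w', \omega) > 0 \, . \]
If $n_w$ is finite, then $e$ divides $n_w$, and the average on the right is
at least $1$ by \eqref{e.finite}. Thus the forms $\widetilde{\omega}$
satisfy condition (b). Since (b) is a lower bound on $\ord_w$, it passes to
their span.

Finally, let $x = \omega_1/\omega_2$ be a ratio of elements of $W'$. For
every $\lambda \in \bbC$, the norm of $\lambda - x$ from $\bbC(Y')$ to
$\bbC(Y)$ is a ratio of elements of $W$. By interpolation, the
characteristic polynomial of $x$ has coefficients in the field generated by
such ratios. The functions $x$ generate $\bbC(Y')$, and condition (a)
follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.tower}]
Make the reduction of Lemma~\ref{lem.free}, and then construct $Y$ and $C$
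as in Section~\ref{sect.compress}. The group $\Gamma/C$ acts transitively on
the set $C \backslash O_k$, which has at least $|O_k|/|C|$ elements. Let
$\gamma \in \Gamma \setminus C$. Each $C$-orbit fixed by $\gamma$ contains
a point fixed by one of the non-trivial elements $c\gamma$, where
$c \in C$. Hence the $\Gamma/C$-sets $C \backslash O_k$ form an
asymptotically free sequence.

Let $Y_k \lra Y$ be the corresponding covers. By Lemma~\ref{lem.forms} and
Proposition~\ref{prop.criterion}, $Y_k$ is of general type for large $k$.
The projection $O_k \lra C \backslash O_k$ induces a dominant map
$S_k \lra Y_k$.
\end{proof}

\section{A uniform bound}
\label{sect.uniform}

In this section we fix a number field $K$, an abelian variety $E$ over $K$,
and a prime $\ell$. For an abelian variety $B$ over $K$ we write
\[ \tau(B) = \tau(K, \Hom(T_\ell B, T_\ell E)) \, . \]
This group is an additive functor of $B$. In particular, an isogeny of
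degree $n$ changes its exponent by a factor of at most $n$.

\begin{prop} \label{prop.family}
Let $\cB \lra S$ be an abelian scheme of relative dimension $h$ over a
$K$-scheme of finite type. If $h \ge 2$, assume {\rm (BL)}. Then some power
of $\ell$ kills $\tau(\cB_s)$ for every $s \in S(K)$.
\end{prop}

\begin{proof}
By Noetherian induction, it is enough to find a bound on a non-empty open
subset when $S$ is integral. We may shrink $S$ so that it is smooth. We may
assume that it has a $K$-point, and then it is geometrically connected.

Consider the abelian subvarieties of the geometric generic fiber which are
isogenous to abelian varieties defined over $\overline{K}$. Their sum is
Galois stable, so it descends to $K(S)$. Choose a complement up to isogeny.
After shrinking $S$, we obtain an isogeny between $\cB$ and a product
$\cB_0 \times \cB_1$ of polarized abelian schemes, where $\cB_0$ has finite
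geometric monodromy and $\cB_1$ has no isotrivial isogeny factor. It
suffices to treat each factor separately.

\smallskip
{\em Case 1: $\cB = \cB_0$.} Let $\Pi$ be the \'etale fundamental group of
$S$, and let $T$ be the Tate module of $\cB$. Let $\Pi'$ be the kernel of
the action of $\Pi$ on $T/\ell^2 T$, and set $n = [\Pi : \Pi']$. The image
of $\Pi'$ in $\GL(T)$ is torsion-free, and the geometric monodromy is
finite. Hence $\Pi'$ acts on $T$ through its image $G_{K'}$ in $G_K$. In
this way $\Lambda = \Hom(T, T_\ell E)$ becomes a $G_{K'}$-lattice, which
does not depend on a point of $S$.

A point $s \in S(K)$ gives a section $G_K \lra \Pi$. The preimage of $\Pi'$
is $G_L$, for a field $L \supset K'$ with $[L : K] \le n$, and
$\Hom(T_\ell \cB_s, T_\ell E) \simeq \Lambda$ as $G_L$-lattices. The image
of $G_{K'}$ in $\GL(\Lambda)$ is a compact $\ell$-adic Lie group. It is
topologically finitely generated, so it has only finitely many open
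subgroups of index $\le n$. By \eqref{e.tau}, some $\ell^c$, independent of
$s$, kills $\tau(L, \Lambda)$. Restriction and corestriction now show that
$n! \, \ell^c$ kills $\tau(\cB_s)$.

\smallskip
{\em Case 2: $\cB = \cB_1$.} By the Lang--N\'eron theorem
\cite[Chapter 6]{lang}, the generic fiber has finitely many torsion points
over each finite extension of $\overline{K}(S)$. Thus every non-zero vector
in the Tate module $T$ has infinite orbit under the geometric monodromy
group. Using the polarization, we see that the same is true of the dual of
$T$, which is the module $V \otimes \bbZ_\ell$ of
Section~\ref{sect.towers}.

As a module over $\pi_1(S(\bbC))$, the lattice $\Lambda = \Hom(T, T_\ell E)$
is a direct sum of copies of $V \otimes \bbZ_\ell$. For
$u \in \Lambda \setminus \ell\Lambda$, let $S_{u, k}$ be the cover of
$S_{\bbC}$ defined by the orbit of $u$ modulo $\ell^k$. Apply
Theorem~\ref{thm.tower} to a non-zero component $v$ of $u$. It shows that
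for some $k(u) \ge 1$ the cover $S_{u, k(u)}$ dominates a variety of general
type, of dimension between $1$ and $h(h+1)/2$. So does $S_{u', k}$,
whenever $u' \equiv u \bmod \ell^{k(u)}$ and $k \ge k(u)$. Since
$\Lambda \setminus \ell\Lambda$ is compact, a single $k$ works for all $u$.

Let $P \lra S$ be the finite \'etale cover, defined over $K$, which
corresponds to the set of elements of order $\ell^k$ in
$\Lambda/\ell^k\Lambda$. The components of $P_{\bbC}$ are the covers
$S_{u, k}$. By Lemma~\ref{lem.bl}, $P(K)$ is dense in none of them. When
$h = 1$, this step uses (BL) only for curves, where it is Faltings'
theorem. Hence the image of $P(K)$ misses a non-empty open subset
$U \subset S$.

For $s \in U(K)$, the module
$\Hom(T_\ell \cB_s, T_\ell E) \otimes \bbQ_\ell/\bbZ_\ell$ has no
$G_K$-invariant element of order $\ell^k$, and hence none of larger order.
By \eqref{e.tau}, $\ell^{k-1}$ kills $\tau(\cB_s)$.
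\end{proof}

\begin{cor} \label{cor.split}
Let $g \ge \dim(E)$. If $g \ge \dim(E) + 2$, assume {\rm (BL)}. Then there
is an integer $c$ such that $\ord_\ell m(i) \le c$ for every embedding
$i \colon E \hookrightarrow A$ over $K$ with $\dim(A) \le g$.
\end{cor}

\begin{proof}
By Lemma~\ref{lem.first}(c), it suffices to bound the exponent of $\tau(B)$
for all $B$ of a fixed dimension $b$, where $1 \le b \le g - \dim(E)$. If
$b = 1$, we apply Proposition~\ref{prop.family} to the family of all smooth
Weierstrass cubics.

In general, $(B \times B^\vee)^4$ has a principal polarization over $K$ by
Zarhin's trick \cite{zarhin}, and $\tau(B)$ is a direct summand of
$\tau((B \times B^\vee)^4)$. Principally polarized abelian schemes of
dimension $8b$ with a linear rigidification are represented by a scheme $S$
of finite type; see \cite[Proposition 7.3]{git}. Over a field a linear
rigidification always exists. Thus $(B \times B^\vee)^4$ is the fiber of
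the universal family at a $K$-point of $S$, and
Proposition~\ref{prop.family} applies.
\end{proof}

\section{Visibility dimensions of quadratic twists}
\label{sect.twists}

\begin{thm} \label{thm.order}
Let $E$ be an abelian variety over a number field $K$, let $\ell$ be a
prime, and let $g \ge \dim(E)$. If $g \ge \dim(E) + 2$, assume {\rm (BL)}.
Then there is an integer $k$ with the following property. For every
character $\chi \colon G_K \lra \{ \pm 1 \}$ and every
$\xi \in H^1(K, E^\chi)$ of order divisible by $\ell^k$, we have
$\vd(\xi) > g$.
\end{thm}

\begin{proof}
Take $k = c + 1$, with $c$ as in Corollary~\ref{cor.split}. Suppose $\xi$
is visible for an embedding $i \colon E^\chi \hookrightarrow A$ with
$\dim(A) \le g$. Twisting by $\chi$ gives an embedding
$i^\chi \colon E \hookrightarrow A^\chi$ of the fixed variety $E$. By
Lemma~\ref{lem.first}(b) and Corollary~\ref{cor.split},
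\[ \ord_\ell m(i) = \ord_\ell m(i^\chi) \le c \, . \]
By Lemma~\ref{lem.first}(a), the order of $\xi$ divides $m(i)$, so it is not
divisible by $\ell^k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.intro}]
Apply Theorem~\ref{thm.order} with $K = \bbQ$ and $\ell = 2$, and let $k$ be
the resulting integer. For $g = 2$ this does not require (BL). By
\eqref{e.smith}, for a positive proportion of the integers $d$ the group
$\Sha(E^d/\bbQ)$ has an element $\xi$ of order $2^k$. Every such element
satisfies $\vd(\xi) > g$.
\end{proof}

\begin{remark}
The proof does not give $k$ as an explicit function of $g$, because it has
no control over the exceptional sets in (BL). Thus we do not know how fast
$\vd(\xi)$ grows with the order of $\xi$, or how close the upper bound of
\cite{cm} and \cite{as} is to the truth. The prime $2$ enters only through
Smith's theorem. Any prime $\ell$ could be used instead, given elements of
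arbitrarily large $\ell$-power order in the groups $\Sha(E^d/\bbQ)$.
\end{remark}

\end{document}
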